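# Antiholomorphic modules and the ∗-algebra of the big cell for orthogonal and symplectic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šťovíček constructed a one-parameter family of representations of the quantized enveloping algebras of types $B_l$, $C_l$, $D_l$ on an algebra $\mathcal C_{\rm ah}$ of antiholomorphic coordinate functions. He derived it from a ∗-algebra $\mathcal C$, which he conjectured to be nonzero and assumed to have $\mathcal C_{\rm ah}$ as its vacuum module. Both questions are decided here for all $0<q<1$ and all real values of the parameter. The algebra $\mathcal C$ is nonzero except at no more than three values, where it vanishes. Away from these values, its vacuum module is $\mathcal C_{\rm ah}$ if the corresponding generalized Verma module is irreducible, and zero otherwise. The exceptional values are listed, and two of the defining relations of $\mathcal C$ are shown to be redundant.

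## 1. Introduction

Quantized coadjoint orbits have been described in two ways. In the local description one deforms the coordinates on the big cell and lets the quantized enveloping algebra act on polynomials in them [1–5]. In the global description an orbit is a quotient of the reflection equation algebra, represented on a generalized Verma module [6, 7]. For Grassmann manifolds, the holomorphic and antiholomorphic coordinates were combined into one ∗-algebra in [2].

The orthogonal and symplectic groups were taken up in [1]. The main result there (Propositions 5.4 and 6.1) is an explicit action, depending on a parameter $\sigma$, on the algebra $\mathcal C_{\rm ah}$ of antiholomorphic coordinates. For suitable $\sigma$ the unit generates a finite-dimensional irreducible submodule $\mathcal M_\sigma$. The action was found from a ∗-algebra $\mathcal C$ containing both kinds of coordinates, but three points were left open in Sections 4 and 7 of that paper:

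- whether $\mathcal C\ne0$;
- whether $\mathcal C/\mathcal I\cong\mathcal C_{\rm ah}$, where $\mathcal I$ is the left ideal generated by the holomorphic coordinates;
- whether the orthogonality relation of $\mathcal C$ follows from the other relations.

The aim of this paper is to determine the module $\mathcal C_{\rm ah}$ completely and to extend the action to $\mathcal C$ whenever this is possible. The answer involves an explicit set $\Sigma\subset\mathbb R$, given in (5.1), and a set $\Sigma_0$ of at most three points, given in (6.5).

1. For every $\sigma$, the module $\mathcal C_{\rm ah}$ is a dual generalized Verma module and $\mathcal M_\sigma$ is irreducible. For real $\sigma$, one has $\mathcal M_\sigma=\mathcal C_{\rm ah}$ exactly when $\sigma\notin\Sigma$ (Theorem 4.2, Proposition 5.2).
2. The orthogonality and centrality relations of $\mathcal C$ are redundant (Proposition 6.2).
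3. For real $\sigma$, one has $\mathcal C\neq0$ exactly when $\sigma\notin\Sigma_0$. Moreover $\mathcal C/\mathcal I\cong\mathcal C_{\rm ah}$ if $\sigma\notin\Sigma\cup\Sigma_0$, and $\mathcal C/\mathcal I=0$ otherwise (Theorem 7.3).

The set $\Sigma$ contains every value giving a finite-dimensional representation. So the hypothesis $\mathcal C/\mathcal I\cong\mathcal C_{\rm ah}$ is true generically, but false at all the values for which it was used in [1].

The closest later work is [4]. It constructs the antiholomorphic action on the generic orbit for arbitrary lowest weights and relates it to the dual Verma modules of [8], but it does not treat $\mathcal C$. For Hermitian symmetric spaces, the coordinate algebra is defined in [5] as the dual of a generalized Verma module. The identification in the first statement is therefore the expected one; what needs proof is that the relation of [1] is a complete set of relations. The spectrum of the reflection matrix is known from [6], and the classical reducibility points from [9, 10]. Our matrix calculations are of the kind used for affine Birman–Murakami–Wenzl algebras [11]. Discarding operators of asymptotically negligible rank, as we do in Section 7, is an idea from the theory of amenable algebras [12].

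Section 2 fixes the notation, and Section 3 contains three lemmas on the coordinate functions. The module $\mathcal C_{\rm ah}$ is identified in Section 4, and its irreducibility is studied in Section 5. Section 6 reduces the relations of $\mathcal C$. The main theorem is proved in Section 7, and Section 8 says what remains open.

## 2. Preliminaries

Let $q=\mathrm e^{-h}$, $h>0$, and $\gamma=q-q^{-1}$. The Lie algebra is of type $B_l$ or $C_l$ with $l\ge2$, or $D_l$ with $l\ge3$. Put $\epsilon=-1$ for $C_l$ and $\epsilon=1$ otherwise.

The basis of the vector representation $\mathbb V=\mathbb C^N$ is numbered $1,\dots,N$ in the order of [1]. Its weights $\eta_j$ satisfy $\eta_{N+1-j}=-\eta_j$. The weights $\eta_1,\dots,\eta_l$ are orthonormal, and $(\rho,\eta_j)=\frac12(N+1-\epsilon)-j$ for $j\le l$.

Fix $1\le m\le l$ and set
$$n=N-2m,\qquad \varpi=\eta_1+\dots+\eta_m,\qquad \nu=\epsilon q^{\epsilon-N},\qquad p=q^{2m}\nu .$$
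In the notation of [1], $n=2r-1$. The *degree* of a weight $\beta$ is $|\beta|=(\varpi,\beta)$. The first $m$, the next $n$ and the last $m$ basis vectors span subspaces $\mathbb V^-,\mathbb V^0,\mathbb V^+$ of degrees $1,0,-1$, with projectors $E^-,E^0,E^+$. A matrix is *homogeneous* if its $(j,k)$ entry has weight $\eta_k-\eta_j$.

We use the following facts from [1, Section 2 and Lemma 3.1]. The matrix $R=R_{12}$ is real, preserves weights and satisfies $R^t=R_{21}$. It is lower triangular in the first factor and upper triangular in the second, with diagonal entries $q^{(\eta_j,\eta_k)}$. Let $P$ be the flip and $K$ the rank one matrix of [1, (2.7)]. Then $g=PR$ and $e=PK$ are real and symmetric, and
$$g-g^{-1}=\gamma(I-e),\quad ge=eg=\nu e,\quad E_1^\pm e=E_2^\mp e,\quad eT_2e=\tau(T)e. \tag{2.1}$$
Here $\tau$ is $\epsilon$ times the quantum trace, and $\tau(I)\ne0$.

The map $T\mapsto T_2e$ on $N\times N$ matrices is injective. There is a weight-preserving linear bijection $\theta$ such that
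$$\theta(T)_2\,e=gT_2e,\qquad e\,\theta(T)_2=eT_2g. \tag{2.2}$$
By (2.1) and [1, (2.24)],
$$\theta(I)=\nu I,\qquad \tau\theta=\nu\tau,\qquad \theta(T)-\theta^{-1}(T)=\gamma\big(T-\tau(T)I\big), \tag{2.3}$$
$$\theta(E^-)=p^{-1}E^+,\qquad \gamma\tau(E^-)=\nu^{-1}-p^{-1}. \tag{2.4}$$
Triangularity gives $g(\mathbb V'\otimes\mathbb V)=\mathbb V\otimes\mathbb V'$ for $\mathbb V'=\mathbb V^+$ and for $\mathbb V'=\mathbb V^0\oplus\mathbb V^+$. Hence
$$T=TE^-\iff\theta(T)=E^+\theta(T),\qquad TE^+=0\iff E^-\theta(T)=0. \tag{2.5}$$

Let $U$ be the quantized enveloping algebra, $U^{\le0}$ its negative Borel part, and $\mathcal R$ the universal R-matrix. All $U$-modules below are weight modules with weights bounded below. Evaluating the first leg of $\mathcal R_{21}^{-1}$ and of $\mathcal R^{-1}$ in $\mathbb V$ gives an upper triangular matrix $\Lambda$ over $U^{\le0}$ and a lower triangular matrix $\Lambda^*$. Together with the Cartan part, their entries generate $U$ [13]. The matrix $M=\Lambda^*\Lambda$ satisfies the orthogonality relation [1, (2.33)], which reads
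$$\theta^{-1}(M)=\nu^{-1}M^{-1}. \tag{2.6}$$
On a module $\mathbb V\otimes F$, the matrix $\Lambda$ acts as $\Lambda_1R_{21}^{-1}$ and $M$ acts as
$$J=R_{12}^{-1}M_1R_{21}^{-1}=g^{-1}M_2g^{-1}. \tag{2.7}$$

**Lemma 2.1.** *A weight-graded subspace of a $U$-module that is stable under the entries of $M$ is a submodule.*

*Proof.* We have $M_{jk}=\sum_{i\le\min(j,k)}\Lambda^*_{ji}\Lambda_{ik}$. The diagonal entries of $\Lambda$ and $\Lambda^*$ act on weight vectors by nonzero scalars. Induction on $\min(j,k)$ shows that the subspace is stable under all entries of $\Lambda$ and $\Lambda^*$. ∎

Let $U_{\mathfrak p}$ be generated by the positive Borel part and the lowering generators of degree zero. For a finite-dimensional weight $U_{\mathfrak p}$-module $G$, let $W(G)$ be the sum of the weight spaces of $\operatorname{Hom}_{U_{\mathfrak p}}(U,G)$. Let $\mathrm{ev}:W(G)\to G$ be evaluation at $1$. The PBW theorem [15, Chapter 8] and the tensor identity give these standard properties:

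- **(W1)** The functor $W$ is exact, and $\operatorname{ch}W(G)=\operatorname{ch}G\cdot\prod_{|\alpha|>0}(1-t^\alpha)^{-1}$, where $\alpha$ runs over roots.
- **(W2)** The kernel of $\mathrm{ev}$ contains no nonzero $U^{\le0}$-submodule.
- **(W3)** For a finite-dimensional $U$-module $G'$, one has $G'\otimes W(G)\cong W(G'\otimes G)$, with evaluation $\mathrm{id}\otimes\mathrm{ev}$.

For $\sigma\in\mathbb C$ put $\lambda=-\sigma\varpi$ and $W=W_\sigma=W(\mathbb C_\lambda)$. Denote its lowest weight vector by $1$, and measure degrees in $W$ from $\lambda$. Let $W^\vee$ be the restricted dual, formed with the linear anti-involution $\Lambda_{jk}\mapsto\Lambda^*_{kj}$ of $U$. This is the generalized Verma module with lowest weight $\lambda$. The matrix $M$ on $W^\vee$ is the transpose of $M$ on $W$.

Finally, the quantum Casimir operator $\Omega$ acts on a lowest weight vector of weight $\mu$ by $q^{c(\mu)}$, where $c(\mu)=(\mu,\mu-2\rho)$. By [14],
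$$M=\Omega_{\mathbb V\otimes F}^{-1}\,(\Omega_{\mathbb V}\otimes\Omega_F)\quad\text{on }\mathbb V\otimes F. \tag{2.8}$$
If a subquotient of $W^\vee$ has a lowest weight vector of weight $\lambda+\beta$, comparison of the values of $\Omega$ gives
$$2\sigma|\beta|\in c(\beta)+\tfrac{2\pi i}{h}\mathbb Z. \tag{2.9}$$
Therefore $W^\vee$ and $W$ are irreducible for irrational real $\sigma$. For any real $\sigma$ only finitely many $\beta$ satisfy (2.9), so $W^\vee$ has finite length.

## 3. Antiholomorphic coordinate functions

Let $\mathcal F$ be the free algebra on the entries of an $(N-m)\times m$ matrix $Z^*$. Grade it so that
$$X=\begin{pmatrix}I&0\\ Z^*&0\end{pmatrix}$$
is homogeneous. The generators then have degree 1 or 2.

**Definition 3.1** ([1, Definition 3.3]). The algebra $\mathcal C_{\rm ah}$ is the quotient of $\mathcal F$ by
$$R_{21}^{-1}X_2R_{21}X_1=X_1R_{12}X_2R_{12}^{-1}. \tag{3.1}$$

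Equivalently, $g$ commutes with $X_2gX_2$. Put $Y=p\,\theta(X)$; this is the matrix $E^++\mathfrak V^*$ of [1]. By (2.4) and (2.5), $Y=E^+Y$ and $YE^+=E^+$. Thus $X$ and $Y$ are idempotent and $XY=0$. Since $e$ commutes with $X_2gX_2$, we have $eY_2X_2=X_2Y_2e=0$, so $YX=0$ over $\mathcal C_{\rm ah}$. From (2.3) and (2.4),
$$\theta^{-1}(X)=\nu^{-1}I-p^{-1}(I-Y)-\gamma X,\qquad Y\theta^{-1}(X)=\nu^{-1}Y. \tag{3.2}$$

The matrix $D=E_2^-R_{12}X_2$ is triangular in the first factor with constant invertible diagonal blocks. It is therefore invertible in the corner cut out by $E_2^-$. Define homomorphisms $\psi,\phi:\mathcal F\to\operatorname{Mat}_N(\mathcal F)$ by
$$\psi_1(X_2)=R_{21}^{-1}X_2R_{21},\qquad \phi_1(X_2)=R_{12}X_2D^{-1}. \tag{3.3}$$
This makes sense because both right-hand sides have the block form of $X$ in the second factor. If $b$ has weight $\beta$, then $\psi(b)$ is upper triangular, its $(j,k)$ entry has weight $\beta+\eta_k-\eta_j$, and $\psi(b)_{jj}=q^{(\eta_j,\beta)}b$.

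Set
$$\xi_+=q^{-2\sigma},\qquad \xi_0=q^{2m},\qquad \xi_-=q^{2\sigma+N+n-2\epsilon}. \tag{3.4}$$
The action of [1, (5.16), (5.17)] on $\mathcal C_{\rm ah}$ is given by
$$M\cdot1=I+(\xi_+^{-1}-1)X+(\xi_+-1)Y, \tag{3.5}$$
$$M\psi(b)=\phi(b)M,\qquad b\in\mathcal F. \tag{3.6}$$
Indeed, with $\mathfrak Z^*=X-E^-$ one has $[I-(I-E_2^-)R_{12}\mathfrak Z_2^*R_{12}^{-1}]R_{12}X_2=D$. So the matrix in [1, (5.17)] is $\phi_1(X_2)$.

As $\psi(b)$ is triangular, (3.6) gives by induction on $k$ a universal formula
$$M_{jk}\,b=\sum b_{j'k'}M_{j'k'},\qquad b_{j'k'}\in\mathcal F. \tag{3.7}$$
In particular, (3.5) and (3.6) determine $M$ on $\mathcal C_{\rm ah}$.

**Lemma 3.2.** *Let $M$ be any matrix over an algebra receiving a homomorphism from $\mathcal F$, and define $J$ by (2.7). If $(I-X_2)JX_2=0$, then (3.6) holds.*

*Proof.* The assumption says $M_1R_{21}^{-1}X_2=R_{12}X_2JX_2$. Multiply by $E_2^-$ on the left and use $E_2^-R_{21}^{-1}X_2=E_2^-R_{21}^{-1}$. This gives $E_2^-M_1R_{21}^{-1}=DE_2^-JX_2$. Hence $M_1R_{21}^{-1}X_2=\phi_1(X_2)M_1R_{21}^{-1}$, which is (3.6) on the generators. Products follow because $\psi$ and $\phi$ are homomorphisms. ∎

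The next lemma comes from reading (3.1) as an Euler identity.

**Lemma 3.3.** *Let $\mathcal K\subset\mathcal F$ be a weight-graded subspace with $1\notin\mathcal K$. Suppose that the entries of $\psi(b)$ lie in $\mathcal K$ whenever $b\in\mathcal K$. Then the image of $\mathcal K$ in $\mathcal C_{\rm ah}$ is zero.*

*Proof.* The block $R'=E_1^-R_{12}E_1^-$ commutes with $E_2^-$. So $\chi_1(X_2)=R'X_2R'^{-1}$ defines a homomorphism $\chi:\mathcal F\to\operatorname{Mat}_m(\mathcal F)$. For $b$ of weight $\beta$, the matrix $\chi(b)$ is lower triangular with diagonal entries $q^{-(\eta_a,\beta)}b$.

Relation (3.1) says $\psi_1(X_2)X_1=X_1\chi_1(X_2)$. Consequently $\psi(b)X=X\chi(b)$ over $\mathcal C_{\rm ah}$ for all $b$. For $a\le m$, the $(a,a)$ entry of this identity is
$$\big(q^{-(\eta_a,\beta)}-q^{(\eta_a,\beta)}\big)\,b=\sum_{k>m}\psi(b)_{ak}X_{ka}.$$

Let $0\ne b\in\mathcal K$ have weight $\beta$. Then $|\beta|>0$, so $(\eta_a,\beta)\ne0$ for some $a\le m$. The entries $\psi(b)_{ak}$ with $k>m$ lie in $\mathcal K$ and have smaller degree. Induction on the degree finishes the proof. ∎

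For a matrix $T$ of operators and a vector $v$, write $Tv$ for the matrix with entries $T_{jk}v$.

**Lemma 3.4.** *Let $F$ be a weight-graded $\mathcal C_{\rm ah}$-module. Let $M$ be an invertible homogeneous matrix of operators on $F$ satisfying (2.6) and*
$$(I-X_2)JX_2=0,\quad MX=\xi_-X,\quad YM=\xi_+Y,\quad (I-X)(M-\xi_0)(I-Y)=0. \tag{3.8}$$
*If $v$ has degree zero and $ME^+v=\xi_+E^+v$, then*
$$Mv=\big(I+(\xi_+^{-1}-1)X+(\xi_+-1)Y\big)v.$$

*Proof.* We find the three block rows of $Mv$.

Since $M^{-1}E^+v=\xi_+^{-1}E^+v$, relation (2.6) gives $\theta^{-1}(Mv-\xi_+^{-1}Iv)E^+=0$. By (2.5),
$$E^-Mv=\xi_+^{-1}E^-v. \tag{3.9}$$
With the assumption on $v$, this shows that $Mv$ is block lower triangular. In other words, it has no entries of negative degree.

Put $H=M\theta^{-1}(X)$. By Lemma 3.2 and (3.7), $Hv$ has no entries of negative degree either. So $Hv$ and $\theta^{-1}(Hv)$ are block lower triangular. Multiplying the first relation of (3.8) by $e$ on the right gives $\theta^{-1}(H)=X\theta^{-1}(H)$. As $X=XE^-$, it follows that $\theta^{-1}(Hv)=\theta^{-1}(Hv)E^-$. By (2.5), $Hv=E^+Hv$, and hence $E^0(I-X)Hv=0$.

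On the other hand, (3.2) and (3.8) give
$$(I-X)H=\nu^{-1}(I-X)M-p^{-1}\xi_0(I-X-Y).$$
Since $p^{-1}\xi_0=\nu^{-1}$ and $E^0Y=0$, we obtain
$$E^0(I-X)Mv=E^0(I-X)v. \tag{3.10}$$

The last equation is $YMv=\xi_+Yv$. The matrix $E^-+E^0(I-X)+Y$ is unitriangular, so the three equations determine $Mv$. The stated expression satisfies all three. ∎

## 4. $\mathcal C_{\rm ah}$ as a dual Verma module

The subspaces $\mathbb V^-$ and $\mathbb V^-\oplus\mathbb V^0$ are $U_{\mathfrak p}$-submodules of $\mathbb V$. By (W1) and (W3) they give submodules
$$S=W(\mathbb V^-\otimes\mathbb C_\lambda)\ \subset\ S'=W\big((\mathbb V^-\oplus\mathbb V^0)\otimes\mathbb C_\lambda\big)\ \subset\ \mathbb V\otimes W.$$

**Lemma 4.1.** *There is an action of $\mathcal C_{\rm ah}$ on $W$ for which $\operatorname{Im}X=S$ and $\operatorname{Ker}Y=S'$. The relations (3.8) hold, and*
$$\Lambda^{-1}b\Lambda=\psi(b)\quad(b\in\mathcal F),\qquad \Lambda_1^{-1}Y_2\Lambda_1=R_{21}^{-1}Y_2R_{21}. \tag{4.1}$$

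*Proof.* The space $(\mathbb V^0\oplus\mathbb V^+)\otimes W$ is a $U^{\le0}$-submodule. Its intersection with $S$ is killed by $\mathrm{ev}$, so it is zero by (W2). By (W1) the two spaces are complementary. Likewise $\mathbb V^+\otimes W$ is a complement to $S'$.

Let $X$ be the projector onto $S$ along $(\mathbb V^0\oplus\mathbb V^+)\otimes W$. Let $Y$ be the projector onto $\mathbb V^+\otimes W$ along $S'$. Then $X$ has the required block form. Both projectors commute with $U^{\le0}$, and
$$\mathrm{ev}\circ X=E^-\circ\mathrm{ev},\qquad \mathrm{ev}\circ Y=E^+\circ\mathrm{ev}.$$

By (W2), a $U^{\le0}$-linear endomorphism $f$ of $\mathbb V\otimes\mathbb V\otimes W$ vanishes if $\mathrm{ev}\circ f=0$. So a polynomial identity in $g,e,X_2,Y_2$ holds as soon as it holds with $E^-,E^+$ in place of $X,Y$. We apply this twice.

- By triangularity, $E_2^-gE_2^-=E_1^-E_2^-gE_1^-E_2^-$. This commutes with $g$, since $\mathbb V^-\otimes\mathbb V^-$ is the degree 2 part of $\mathbb V\otimes\mathbb V$. Thus (3.1) holds.
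- By (2.4), $E_2^+e=p\,gE_2^-e$. Thus $Y=p\,\theta(X)$.

The matrices $X_2$ and $Y_2$ commute with $\Lambda_1R_{21}^{-1}$, which gives (4.1). Since $S$ is a submodule, $(I-X_2)JX_2=0$.

The operator $\Omega$ is scalar on each of $W$, $S$, $S'/S$ and $(\mathbb V\otimes W)/S'$. Indeed it is scalar on the component of lowest degree, and (W2) applies. The lowest weights of the last three modules are $\lambda+\eta_m$, $\lambda-\eta_{m+1}$ and $\lambda-\eta_1$. For $n=0$ the middle module is absent. For $D_l$ with $n=2$ it has the two lowest weights $\lambda\pm\eta_l$, with the same value of $c$. By (2.8), $M$ acts on the three modules by $\xi_-$, $\xi_0$ and $\xi_+$. This proves the rest of (3.8). ∎

**Theorem 4.2.** *For every $\sigma\in\mathbb C$, the map $\mathcal C_{\rm ah}\to W_\sigma$, $b\mapsto b\cdot1$, is bijective. It carries the action (3.5), (3.6) to the action of $M$. The submodule $\mathcal M_\sigma=U\cdot1$ is irreducible and lies in every nonzero submodule. The Hilbert series of $\mathcal C_{\rm ah}$ is the classical one,*
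$$(1-t)^{-mn}(1-t^2)^{-m(m-\epsilon)/2}.$$

*Proof.* The matrix $M\cdot1$ is block lower triangular for reasons of degree. So $YM=\xi_+Y$ gives $ME^+\cdot1=\xi_+E^+\cdot1$. Lemmas 3.2 and 3.4 now yield (3.5) and (3.6) in $W$.

Let $\mathcal K=\{b\in\mathcal F: b\cdot1=0\}$. The entries of $\Lambda\cdot1$ are multiples of $1$, so by (4.1) the space $\mathcal K$ satisfies the assumptions of Lemma 3.3. Hence the map is injective for every $\sigma$.

Its image is stable under $M$ by (3.5) and (3.7), so it is a submodule by Lemma 2.1. For irrational real $\sigma$ the image is all of $W$. Thus $\mathcal C_{\rm ah}$ has the character given in (W1). This character does not depend on $\sigma$, so the injection is onto for every $\sigma$.

By (W2), every nonzero submodule contains $1$. This proves the assertion about $\mathcal M_\sigma$. ∎

In particular, $\mathcal C_{\rm ah}$ acts faithfully on $W$. This lets us carry identities from $W$ over to arbitrary algebras.

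**Lemma 4.3.** *In any algebra receiving a homomorphism from $\mathcal C_{\rm ah}$, and for any matrix $M$, the relation $(I-X_2)JX_2=0$ implies $Y_2J(I-Y_2)=0$.*

*Proof.* By (4.1) and faithfulness, $\psi_1(Y_2)=R_{21}^{-1}Y_2R_{21}$ over $\mathcal C_{\rm ah}$. Lemma 3.2 therefore gives
$$Y_2J(I-Y_2)=Y_2R_{12}^{-1}\big(I-\phi_1(Y_2)\big)\,M_1R_{21}^{-1}.$$
On $W$ the left side vanishes because $S'$ is a submodule, and $M$ is invertible there. So $Y_2R_{12}^{-1}(I-\phi_1(Y_2))=0$ over $\mathcal C_{\rm ah}$, and the claim follows. ∎

This is a variant of [1, Lemma 5.3].

## 5. Irreducibility

Put $s=\sigma+\frac12(N-m-\epsilon)$ and $\mathbb Z_+=\{0,1,2,\dots\}$. Let $\Sigma$ be the set of real $\sigma$ satisfying
$$\begin{aligned}
&m=1:&&\sigma\in\mathbb Z_+,\quad\text{or}\quad \epsilon=1\text{ and } s\in1+\mathbb Z_+;\\
&m\ge2:&&2s\in2+\mathbb Z_+,\quad\text{or}\quad 2s=1\text{ and }\epsilon(m-n)\in2\mathbb Z_+.
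\end{aligned}\tag{5.1}$$

**Lemma 5.1.** *For real $\sigma$, the module $W_\sigma^\vee$ is irreducible if and only if its classical counterpart is.*

*Proof.* We let $q$ range over $(0,1]$, with $q=1$ denoting the classical case. There (2.9) holds as the equality $2\sigma|\beta|=c(\beta)$. The weight multiplicities of $W^\vee_\sigma$ do not depend on $q$, and the action of the raising generators does not depend on $\sigma$.

Fix $q_0$ and a weight $\lambda+\beta$. Choose monomials in the raising generators that give a basis of this weight space at $q_0$. Let $f(q,\sigma)$ be their Gram determinant for the Shapovalov form. It is a polynomial in quantum numbers, so it is continuous on $(0,1]\times\mathbb C$ and entire in $\sigma$. At $q_0$ it is nonzero for irrational real $\sigma$. Hence the same monomials give a basis for all $q$ near $q_0$.

If $f(q,\sigma)=0$, then (2.9) holds for one of the finitely many $\beta'\le\beta$ with $|\beta'|>0$. So each real $\sigma_0$ is the centre of a disc, independent of $q$ near $q_0$, in which $f(q,\cdot)$ has no zero other than possibly $\sigma_0$. By the argument principle, the order of vanishing at $\sigma_0$ is constant near $q_0$.

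Thus the set of $q$ for which the form is degenerate on the given weight space is open and closed in $(0,1]$. ∎

**Proposition 5.2.** *For real $\sigma$, one has $\mathcal M_\sigma=\mathcal C_{\rm ah}$ if and only if $\sigma\notin\Sigma$.*

*Proof.* By Theorem 4.2, Lemma 5.1 and the Chevalley involution, the question is whether the classical generalized Verma module with highest weight $\sigma\varpi$ is irreducible. The answer is known [9, 10]; we derive it in the present notation.

Let $\operatorname{Alt}\zeta=\sum_w\det(w)\,t^{w\zeta}$, with $w$ in the Weyl group of the Levi factor. Jantzen's criterion ([16]; [17, Theorem 9.13]) says that the module is irreducible if and only if
$$\sum_\alpha\operatorname{Alt}\big(s_\alpha(\sigma\varpi+\rho)\big)=0.$$
The sum is over the roots with $|\alpha|>0$ for which $(\sigma\varpi+\rho,\alpha^\vee)$ is a positive integer.

Write $\sigma\varpi+\rho=(x_1,\dots,x_m;\,y_1,\dots,y_{l-m})$, where
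$$x_a=s+\tfrac{m+1}2-a,\qquad y_j=\tfrac{n+1-\epsilon}2-j.$$
The nonzero terms are of three kinds.

(a) The reflection exchanges $x_a$ with $\pm y_j$, and $|x_a|\ne y_j$. Such a term exists if and only if $m<l$, $\sigma\in\mathbb Z$, $x_1>y_1$ and $x_m>-y_1$. In that case $2s=x_1+x_m$ is an integer at least 2.

(b) The reflection reverses the signs of two nonzero entries $x_a,x_b$. Such a term exists if and only if $m\ge2$, $2s\in\mathbb Z$ and $x_2+x_m=2s-1>0$.

The weights occurring in (a) and (b) are not conjugate under the Levi Weyl group to those of any other term. So these terms never cancel.

(c) Up to conjugacy, the reflection reverses the sign of a single $x_a$, where $2x_a\in\mathbb Z$ and $x_a>-x_m$. Write $[\,\cdot\,]$ for the truth value of a condition. Let $u=[x_a\in\{y_j\}]$ and $u'=[0\in\{x_b\}]$. The total coefficient of this term is
$$1-u-u'\ \ (B_l),\qquad [x_a\in\mathbb Z]-u-u'\ \ (C_l),\qquad u-u'\ \ (D_l).$$
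The contributions come from the root proportional to $\eta_a$, the root $\eta_a+\eta_{m+j}$ with $y_j=x_a$, and the root $\eta_a+\eta_b$ with $x_b=0$.

No term occurs unless $2s$ is a positive integer. Let $m\ge2$. For $2s\ge2$ the module is reducible by (b). For $2s=1$ only (c) with $x_1=m/2$ remains, and its coefficient is nonzero exactly when $\epsilon(m-n)\in2\mathbb Z_+$.

Let $m=1$. Then (a) occurs exactly for $\sigma\in\mathbb Z_+$. In (c) we have $x_1=s$ and $u'=0$. This adds the remaining positive integers $s$ for $B_l$ and $D_l$, and nothing for $C_l$. ∎

## 6. Defining relations of the quantum cell

From now on $\sigma$ is real. Let $\xi_0,\xi_\pm$ be arbitrary positive numbers for the moment. Following [1, (4.1), (4.2)], put
$$\mathfrak Q^-=XAX^*,\qquad \mathfrak Q^+=Y^*BY,\qquad \mathfrak M=\xi_0I+(\xi_+-\xi_0)\mathfrak Q^++(\xi_--\xi_0)\mathfrak Q^-. \tag{6.1}$$
Here $A$ is the inverse of $X^*X$ in the corner $E^-$, and $B$ is the inverse of $YY^*$ in the corner $E^+$. Their entries are adjoined as generators, as the formulas of [1] require. Put $\mathfrak J=g^{-1}\mathfrak M_2g^{-1}$.

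**Definition 6.1** ([1, Definition 4.1]). Let $\mathcal C'$ be the ∗-algebra generated by the entries of $Z^*$, $A$ and $B$. Its relations are the inverse relations just described, (3.1), and
$$(I-X_2)\,\mathfrak J\,X_2=0, \tag{6.2}$$
together with their adjoints. The algebra $\mathcal C$ is the quotient of $\mathcal C'$ by the further requirements that $\theta^{-1}(\mathfrak M)=\nu^{-1}\mathfrak M^{-1}$ and that $\tau(\mathfrak M)$ be central.

Relation (6.2) is the adjoint of [1, (4.3)], and the last two requirements are [1, (4.4), (4.5)]. Both algebras are graded by weights.

Since $YX=0$, the matrices $\mathfrak Q^\pm$ are mutually orthogonal self-adjoint idempotents. They satisfy $\mathfrak Q^-X=X$ and $Y\mathfrak Q^+=Y$. It follows that $\mathfrak M$ satisfies all of (3.8).

If $n=0$, the idempotent $I-X-Y$ is nilpotent, so $X+Y=I$. The idempotent $\mathfrak Q^0=I-\mathfrak Q^+-\mathfrak Q^-$ then equals $\mathfrak Q^0(X+Y)\mathfrak Q^0=0$, and $\xi_0$ plays no role.

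**Proposition 6.2.** *If $\xi_+\xi_-=q^{N+n-2\epsilon}$, then $\mathcal C=\mathcal C'$. Otherwise $\mathcal C=0$.*

*Proof.* We work in $\mathcal C'$. Relation (6.2) gives $(I-\mathfrak Q^-_2)\mathfrak J\mathfrak Q^-_2=0$, and Lemma 4.3 gives $\mathfrak Q^+_2\mathfrak J(I-\mathfrak Q^+_2)=0$. Taking adjoints, we find
$$\mathfrak J\,\mathfrak Q_2^\pm=\mathfrak Q_2^\pm\,\mathfrak J. \tag{6.3}$$
So $\mathfrak J$ commutes with $\mathfrak M_2$, which is the reflection equation.

Equivalently, $\mathfrak M_2g^{-1}\mathfrak M_2$ commutes with $g$, and hence with $e$. As $e$ has rank one and $e^2=\tau(I)e\ne0$, there is $w\in\mathcal C'$ with $\mathfrak M\,\theta^{-1}(\mathfrak M)=wI$. To find $w$, use Lemma 4.3, the relation $g^{-1}Y_2e=pX_2e$, and (3.2):
$$\nu^{-1}\big(Y\theta^{-1}(\mathfrak M)\big)_2e=Y_2\mathfrak Je=Y_2\mathfrak JY_2e=p\,\xi_-Y_2g^{-1}X_2e=p\,\xi_-\nu^{-1}Y_2e.$$
Therefore $Yw=\xi_+Y\theta^{-1}(\mathfrak M)=p\,\xi_+\xi_-Y$. Since $YE^+=E^+$, we get
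$$\theta^{-1}(\mathfrak M)=p\,\xi_+\xi_-\,\mathfrak M^{-1}. \tag{6.4}$$
As $(p\nu)^{-1}=q^{N+n-2\epsilon}$, the orthogonality relation either holds automatically or forces $1=0$.

Assume it holds. If $\xi_-\notin\{\xi_0,\xi_+\}$, then $\mathfrak Q^-$ is a polynomial in $\mathfrak M$. By the reflection equation, $\tau(\mathfrak M)$ commutes with the entries of $\mathfrak M$ [1, (2.34)]. So it commutes with the entries of $A=E^-\mathfrak Q^-E^-$, of $XA$ and of $AX^*$, and thus with all generators.

Otherwise $\mathfrak M+\alpha\beta\,\mathfrak M^{-1}=(\alpha+\beta)I$ for some positive $\alpha,\beta$. By (2.3), $\tau(\mathfrak M^{-1})=\tau(\mathfrak M)$. Hence $\tau(\mathfrak M)$ is a number. ∎

The value $\xi_0=q^{2m}$ is prescribed in [1, (4.25)], and $\xi_+=q^{-2\sigma}$. Proposition 6.2 then forces the value of $\xi_-$ in (3.4). We use (3.4) from now on.

The eigenvalues $\xi_+$ and $\xi_-$ coincide when $s=0$. One of them equals $\xi_0$ when $\sigma=-m$ or $\sigma=\epsilon-n$. We call the case $\epsilon=-1$, $m=1$, $s=0$ *special*, and set
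$$\Sigma_0=\{\sigma: s=0\text{, the special case excluded}\}\ \cup\ \{-m,\ \epsilon-n\}, \tag{6.5}$$
where the second set is omitted if $n=0$.

**Proposition 6.3.** *If $\sigma\in\Sigma_0$, then $\mathcal C=0$.*

*Proof.* Suppose $\mathcal C\ne0$. Then $\mathfrak M$ is not of the form $wI$. For otherwise (3.8) would give $w=\xi_+=\xi_-$ and (2.6) would give $w^2=1$, whereas $\xi_+\xi_-\ne1$. This settles the case $n=0$.

Let $n>0$. Then $(\mathfrak M-\alpha)(\mathfrak M-\beta)=0$ with $\alpha,\beta>0$, and so
$$\theta^{-1}(\mathfrak M)=(\nu\alpha\beta)^{-1}\big((\alpha+\beta)I-\mathfrak M\big).$$
By (2.3), the nonzero matrix $\mathfrak M-\tau(\mathfrak M)\tau(I)^{-1}I$ is an eigenvector of $\theta^{-1}$ with eigenvalue $-(\nu\alpha\beta)^{-1}$. On the kernel of $\tau$ the only possible eigenvalues are $q^{-1}$ and $-q$. Comparing signs gives $\alpha\beta=q^{N-2\epsilon}$.

If $\xi_0\in\{\xi_+,\xi_-\}$, we may take $\alpha\beta=\xi_+\xi_-=q^{N+n-2\epsilon}$, contrary to $n>0$. If $\xi_+=\xi_-$, we may take $\alpha\beta=\xi_+\xi_0=q^{N+m-\epsilon}$. Then $m=-\epsilon$, which is the special case. ∎

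## 7. $\mathcal C_{\rm ah}$ as a left $\mathcal C$-module

Let $\sigma\notin\Sigma_0$. We first define idempotent module endomorphisms $\Pi^\pm$ of $\mathbb V\otimes W$ such that
$$\operatorname{Im}\Pi^-=S,\qquad \operatorname{Ker}\Pi^+=S',\qquad M=\xi_0I+(\xi_+-\xi_0)\Pi^++(\xi_--\xi_0)\Pi^-. \tag{7.1}$$
Outside the special case, the eigenvalues of $M$ on the filtration $S\subset S'\subset\mathbb V\otimes W$ are distinct. We take $\Pi^\pm$ to be the spectral projectors.

In the special case $\sigma=-l$, and $W_\sigma$, $W_{\sigma\pm1}$ are irreducible by Proposition 5.2. We have $S\cong W_{\sigma-1}$ and $(\mathbb V\otimes W)/S'\cong W_{\sigma+1}$. The submodule $S_+$ generated by $\mathbb V^+\otimes1$ is a quotient of $W^\vee_{\sigma+1}$, so it is irreducible. It is not contained in $S'$. As $\xi_0\ne\xi_\pm$, we obtain
$$\mathbb V\otimes W=S\oplus S_0\oplus S_+,\qquad S_0=\operatorname{Ker}(M-\xi_0). \tag{7.2}$$
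We take $\Pi^-$ and $\Pi^+$ to be the projectors onto $S$ and $S_+$.

Let $d(k)$ be the dimension of the part $W_{\le k}$ of degree at most $k$. By (W1), $d(k)$ is asymptotic to a positive multiple of a power of $k$.

**Lemma 7.1.** *There is a module map $\Theta:W\to W^\vee$ whose kernel and cokernel have dimension $o(d(k))$ in degrees at most $k$. It is bijective if $\sigma\notin\Sigma$.*

*Proof.* Having finite length, $W^\vee$ contains an irreducible submodule $L$. By the PBW theorem, $W^\vee$ is free of rank one over a graded subalgebra of $U$, the quantized nilradical. This subalgebra has no zero divisors [18]. So if $L$ contains a nonzero vector of degree $k_0$, then $\dim L_{\le k}\ge d(k-k_0)\sim d(k)$.

The module $L$ is an irreducible lowest weight module, so $L^\vee\cong L$. Let $\Theta$ be the composite $W\to L^\vee\cong L\subset W^\vee$. Its kernel has the same character as its cokernel $W^\vee/L$. If $\sigma\notin\Sigma$, then $L=W^\vee$. ∎

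**Proposition 7.2.** *If $\sigma\notin\Sigma_0$, the natural map $\mathcal C_{\rm ah}\to\mathcal C$ is injective. If also $\sigma\notin\Sigma$, the action of $\mathcal C_{\rm ah}$ on $W$ extends to $\mathcal C$, with $\mathfrak M$ acting as $M$.*

*Proof.* Let $\mathcal E$ be the algebra of finite sums of weight-homogeneous operators on $W$. The operators $a$ with $\dim a(W_{\le k})=o(d(k))$ form a proper two-sided ideal $\mathcal N$.

Choose a weight-preserving map $\Theta':W^\vee\to W$ with $\Theta\Theta'\Theta=\Theta$. By Lemma 7.1, $a\mapsto\Theta'a\Theta$ is a unital homomorphism from the corresponding algebra of operators on $W^\vee$ to $\mathcal E/\mathcal N$. It respects the action of $U$. Let $X^*$ and $Y^*$ be the images of the transposes of $X$ and $Y$.

The transposes of $\Pi^\pm$ are mapped to $\Pi^\pm$. Outside the special case this holds because $\Pi^\pm$ are polynomials in $M$. In the special case $\Theta$ is bijective, and the transported projectors commute with $J$. By Lemma 2.1 they are module endomorphisms. They vanish on $S_0$, and their images have the characters of $S_+$ and $S$. These two modules are irreducible and not isomorphic, so the projectors are $\Pi^\pm$.

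From (7.1) and its transpose we get, over $\mathcal E/\mathcal N$,
$$\Pi^-X=X,\qquad X\Pi^-=\Pi^-,\qquad X^*\Pi^-=X^*,\qquad \Pi^-X^*=\Pi^-.$$
Put $A=E^-\Pi^-E^-$. Then
$$AX^*X=E^-\Pi^-X^*X=E^-X=E^-,$$
and likewise $X^*XA=E^-$. Moreover $\Pi^-=X\Pi^-X^*=XAX^*$.

In the same way, $Y\Pi^+=Y$, $\Pi^+Y=\Pi^+$ and their transposes show that $B=E^+\Pi^+E^+$ is inverse to $YY^*$, and that $\Pi^+=Y^*BY$.

Thus the matrix $\mathfrak M$ of (6.1) equals $M$. Relations (3.1) and (6.2) hold by Lemma 4.1, and their adjoints hold by transposition. By Proposition 6.2 we obtain a unital homomorphism $\mathcal C\to\mathcal E/\mathcal N$.

The homogeneous $b\in\mathcal F$ that act by operators in $\mathcal N$ span a subspace which, by (4.1), satisfies the assumptions of Lemma 3.3. Hence $\mathcal C_{\rm ah}\to\mathcal C$ is injective.

If $\sigma\notin\Sigma$, take $\Theta'=\Theta^{-1}$. The same argument then works in $\mathcal E$ itself. ∎

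Let $\mathcal I\subset\mathcal C$ be the left ideal generated by the entries of $Z$.

**Theorem 7.3.** *Let $0<q<1$, $1\le m\le l$ and $\sigma\in\mathbb R$.*

(a) *$\mathcal C\ne0$ if and only if $\sigma\notin\Sigma_0$.*

(b) *If $\sigma\notin\Sigma\cup\Sigma_0$, the natural map $\mathcal C_{\rm ah}\to\mathcal C/\mathcal I$ is bijective, and $\mathfrak M$ acts by (3.5), (3.6).*

(c) *If $\sigma\in\Sigma\cup\Sigma_0$, then $\mathcal I=\mathcal C$. This happens in particular whenever $\mathcal M_\sigma$ is finite-dimensional.*

*Proof.* Part (a) follows from Propositions 6.3 and 7.2.

Let $F=\mathcal C/\mathcal I$ and let $v$ be the class of the unit. If $\sigma\notin\Sigma\cup\Sigma_0$, then $v\ne0$, because $\mathcal C$ acts on $W$ and the entries of $Z$ kill $1$. It remains to prove that $v\ne0$ implies $F=\mathcal C_{\rm ah}v\cong W=\mathcal M_\sigma$. By Proposition 5.2 this gives both (b) and (c).

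Assume $v\ne0$, so that $\sigma\notin\Sigma_0$. We have $Y^*v=E^+v$ and $\mathfrak MY^*=\xi_+Y^*$. Hence Lemma 3.4 applies. With (3.7) and Theorem 4.2, it shows that the map
$$W\to F,\qquad b\cdot1\mapsto bv,$$
intertwines $M$ with $\mathfrak M$. Its kernel is a submodule by Lemma 2.1 and does not contain $1$. So the kernel is zero, and we regard $W$ as a subspace of $F$.

Next, the entries of $\mathfrak Q^\pm$ preserve $\mathcal M_\sigma$. Outside the special case this is clear, since $\mathfrak Q^\pm$ are polynomials in $\mathfrak M$. In the special case $\mathcal M_\sigma=W$. By (6.3) and Lemma 2.1, the vectors of $\mathbb V\otimes W$ fixed by $\mathfrak Q^+$ form a submodule. It contains $\mathbb V^+\otimes1$, and hence $S_+$. Also $\mathfrak Q^-$ is the identity on $S$, and both $\mathfrak Q^\pm$ vanish on $S_0$. By (7.2), $\mathfrak Q^\pm=\Pi^\pm$ on $\mathbb V\otimes W$.

The operator $A=E^-\mathfrak Q^-E^-$ is injective on $\mathbb V^-\otimes F$. It preserves the finite-dimensional weight spaces of $\mathbb V^-\otimes\mathcal M_\sigma$, so $A^{-1}$ preserves them too. Now
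$$X=\mathfrak Q^-E^-A^{-1},\qquad X^*=A^{-1}E^-\mathfrak Q^-,\qquad B=E^+\mathfrak Q^+E^+.$$
Thus every generator of $\mathcal C$ preserves $\mathcal M_\sigma$. Since $v\in\mathcal M_\sigma$ generates $F$, we conclude that $F=W=\mathcal M_\sigma$. ∎

*Remark.* For $n>0$ no other positive value of $\xi_0$ gives a nonzero vacuum module. Let $\xi_0=\kappa q^{2m}$. The proof of Lemma 3.4 shows that the diagonal blocks of $\mathfrak Mv$ are $\xi_+^{-1}v$, $\kappa v$ and $\xi_+v$. By (2.3), (2.4) and (2.6), the middle block of $\mathfrak M^{-1}v$ is $\big(\kappa q^{-2m}+\xi_+^{-1}(1-q^{-2m})\big)v$. The matrix $\mathfrak M-(\xi_0+\xi_+)I+\xi_0\xi_+\mathfrak M^{-1}$ is a multiple of $\mathfrak Q^-$, and $\mathfrak Q^-E^0v=0$. The middle block therefore gives $\xi_+(\kappa^2-1)v=0$.

The theorem yields a normal ordering in $\mathcal C$. Write $\mathcal C_{\rm h}=(\mathcal C_{\rm ah})^*$, graded by the degree of the adjoint.

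**Corollary 7.4.** *Let $\sigma\notin\Sigma\cup\Sigma_0$. For every $k\ge1$, multiplication induces a bijection*
$$\mathcal C_{\rm ah}\otimes\mathcal C_{{\rm h},<k}\longrightarrow\mathcal C/\mathcal C\,\mathcal C_{{\rm h},\ge k}.$$

*Proof.* Surjectivity follows by iterating $\mathcal C=\mathcal C_{\rm ah}+\mathcal I$.

For injectivity, suppose $\sum f_ih_i$ maps to zero, where the $h_i$ are homogeneous and linearly independent. Let $j$ be the least degree of an $h_i$ with $f_i\ne0$. Apply the sum to the degree $j$ part $W_j$ of $W$. Elements of $\mathcal C_{{\rm h},>j}$ kill $W_j$. The pairing $\mathcal C_{{\rm h},j}\times W_j\to\mathbb C\cdot1$ is nondegenerate because $\Theta$ is bijective. So the $f_i$ belonging to degree $j$ vanish, a contradiction. ∎

## 8. Concluding remarks

At the values of $\sigma$ that give finite-dimensional representations, the derivation in [1, Section 4] takes place in the zero module. Its outcome, the rules (3.5) and (3.6), is nevertheless correct for all $\sigma$. The obstruction is that the rules do not extend to the holomorphic coordinates when $\mathcal C_{\rm ah}$ is reducible.

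Three questions are not settled here. We have not proved that $\mathcal C$ acts faithfully on $\mathcal C_{\rm ah}$ for $\sigma\notin\Sigma\cup\Sigma_0$; by Corollary 7.4 and its proof, the kernel is $\bigcap_k\mathcal C\,\mathcal C_{{\rm h},\ge k}$. Theorem 4.2 holds for all $\xi_+\ne0$, but Theorem 7.3 covers only positive $\xi_+$, which is the range describing the orbits in [1]. Finally, we have not considered an analogue of $\mathcal C$ for orbits with more than three eigenvalues.
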